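\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{problem}{Problem}

\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathbf P}
\newcommand{\lv}[1]{\langle #1\rangle}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Bounds on the regularity of $(k,r)$-Buchsbaum varieties by hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of any characteristic and a closed subscheme $X$ of $\PP^N_K$ with ideal sheaf $\mathcal I_X$. Its Castelnuovo-Mumford regularity $\reg(X)$ is the smallest $m$ for which $H^p(\mathcal I_X(m-p))$ vanishes for every $p\ge1$ (see \cite{Mum}). This number controls the degrees of the equations of $X$ and of their syzygies.

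Let $k\ge1$. One calls $X$ \emph{$k$-Buchsbaum} when the forms of degree $k$ kill the modules $\bigoplus_\ell H^p(\mathcal I_X(\ell))$, $1\le p\le\dim X$. For $1\le r\le\dim X$, one calls $X$ \emph{$(k,r)$-Buchsbaum} when $X\cap V$ is $k$-Buchsbaum for each complete intersection $V$ of codimension $j$ with $0\le j<r$ and $\dim(X\cap V)=\dim X-j$.

Suppose now that $X\subsetneq\PP^N_K$ is integral and nondegenerate, with dimension $d\ge1$ and coordinate ring $R$. Put
$$c=\left\lceil\frac{\deg(X)-1}{\codim(X)}\right\rceil,\qquad s=d+1-\depth(R).$$
A series of papers established estimates $\reg(X)\le c+C(k,r,d)$ for $(k,r)$-Buchsbaum varieties. For $r=1$, the constant $\binom{d+1}{2}k-d+1$ of \cite{HV} was lowered to $(2d-1)k-d+1$ in \cite{NS1} (see also \cite{HM}), and then to $dk$ in \cite{NS2}. For arbitrary $r$, after the first results of \cite{HMV} and \cite{HV}, Miyazaki and Vogel \cite{MV} obtained
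\begin{equation}\label{eq:C}
C(k,r,d)\le dk-r+1,\qquad C(1,r,d)\le\lceil d/r\rceil,
\end{equation}
together with refinements involving $s$.

Our aim is a short proof of their theorems. We prove
$$\reg(X)\le c+sk-\min\{r,s\}+1$$
in (3.2) and, when $k=1$,
$$\reg(X)\le c+\max\{1,\lceil s/r\rceil\}$$
in (3.3). These give \eqref{eq:C} in all cases. They are Theorems 3.2 and 3.3 of \cite{MV}, with a necessary correction. The arXiv text prints the first bound with $r$ in place of $\min\{r,s\}$, and the second without the maximum. The printed bounds coincide with ours when $r\le s$ and when $s\ge1$, respectively. Outside these ranges they are false in general, as (4.1) and (4.2) show.

The proof in \cite{MV}, which is the only one for general $r$ known to us, uses a spectral sequence joining Koszul and local cohomology. It also needs a criterion, resting on earlier work of Miyazaki, that expresses $r$-standardness of parameters by the vanishing of higher differentials, and a result of \cite{NS1} comparing quotients by parameters with quotients by their powers. We replace all three by the long exact sequence of a hyperplane section. The point is Lemma (2.3): in high degrees, every cohomology class of a linear section is a sum of classes coming from sections of small codimension, where the Buchsbaum hypothesis applies directly.

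The plan of cutting $r$ times and then lowering the cohomological index is taken from \cite{MV}. Bounding the degrees of generators of local cohomology is the idea of Nagel and Schenzel \cite{NS2}, and induction on hyperplane sections goes back to Castelnuovo and Mumford \cite{Mum}. As in the earlier proofs, the degree of $X$ enters only through Castelnuovo's classical bound for finite sets of points.

Section 2 treats graded modules, with (2.2) as its key result. Section 3 deduces the bounds for varieties. Section 4 contains the examples just mentioned and a problem.

\section{Bounds on local cohomology of modules}

In this section $R$ is a standard graded algebra over a field, with irrelevant ideal $\m$. We fix a finitely generated graded $R$-module $M$ of dimension $n>0$ and a system of parameters $x_1,\dots,x_n$ for $M$ consisting of linear forms. We suppose $M$ to be generalized Cohen-Macaulay, meaning that $H^p_\m(M)$ has finite length for $p<n$.

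Write $[j]=\{1,\dots,j\}$, with $[0]=\emptyset$. For $I\subseteq[n]$ put
$$M_I=M/(x_j: j\in I)M,\qquad H^p_I=H^p_\m(M_I),\qquad H^p_I\lv{\ell}=[H^p_I]_{\ell-p}.$$
Elements of $H^p_I\lv\ell$ are said to have \emph{level} $\ell$. The module $M_I$ has dimension $n-|I|$, and each $H^p_I$ vanishes in large levels. We set
$$\reg_i(M_I)=\sup\{\ell: H^p_I\lv\ell\ne0\text{ for some }p\ge i\}.$$
For $I\subseteq J$, the \emph{image} in $H^p_J$ of an element of $H^p_I$ always refers to the map induced by $M_I\to M_J$.

\begin{definition}
Let $k,r\ge1$. We say that $M$ satisfies $B(k,r)$ if $\m^kH^p_I=0$ whenever $p\ge1$, $|I|<r$ and $p+|I|<n$.
\end{definition}

\begin{remark}
This is the part of the $(k,r)$-Buchsbaum condition for modules \cite[(2.2)]{MV} that we shall use. It implies $B(k,r')$ for $1\le r'\le r$.
\end{remark}

Both regularity bounds will come from the next statement.

\begin{theorem}
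Let $1\le i<q\le n$, and suppose that
\begin{equation}\label{eq:hyp}
\m H^p_I=0\quad\text{whenever }p\ge i\text{ and }i<p+|I|<q.
\end{equation}
Then for every $\ell>\reg_q(M)$,
$$H^i_\emptyset\lv{\ell+1}=\sum_{j=1}^n x_jH^i_\emptyset\lv\ell.$$
In particular, if $\m^kH^i_\m(M)=0$, then $H^i_\m(M)$ vanishes in all levels greater than $\reg_q(M)+k$.
\end{theorem}

The proof uses one exact sequence. It is a basic property of generalized Cohen-Macaulay modules that $0:_{M_I}x_j$ has finite length for $j\notin I$: away from $\m$, the parameters form regular sequences (see \cite[Appendix]{SV}). Factoring out this submodule does not change $H^p_I$ for $p\ge1$. Therefore
$$0\to\bigl(M_I/(0:_{M_I}x_j)\bigr)(-1)\xrightarrow{x_j}M_I\to M_{I\cup\{j\}}\to0$$
gives, for $p\ge1$, the exact sequence
\begin{equation}\label{eq:les}
H^p_I\lv{\ell-1}\xrightarrow{x_j}H^p_I\lv\ell\to H^p_{I\cup\{j\}}\lv\ell
\xrightarrow{\partial}H^{p+1}_I\lv\ell\xrightarrow{x_j}H^{p+1}_I\lv{\ell+1}.
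\end{equation}
If $I\subseteq J$ and $j\notin J$, the short exact sequence for $I$ maps to that for $J$. Hence $\partial$ commutes with taking images.

\begin{lemma}
Under the hypotheses of {\rm(2.2)}, let $\ell>\reg_q(M)$, $p\ge i$ and $0\le j\le n$. Then $H^p_{[j]}\lv\ell$ is the sum of the images of the spaces $H^p_I\lv\ell$ with $I\subseteq[j]$ and $p+|I|<q$.
\end{lemma}

\begin{proof}
We use induction on $j$, for all $p\ge i$ at once. Let $j=0$. If $p<q$, then $I=\emptyset$ is allowed. If $p\ge q$, then $H^p_\emptyset\lv\ell=0$ by the choice of $\ell$.

Let $j\ge1$ and $\eta\in H^p_{[j]}\lv\ell$. By induction, $\partial\eta\in H^{p+1}_{[j-1]}\lv\ell$ is a sum of images of elements
$$\zeta_I\in H^{p+1}_I\lv\ell,\qquad I\subseteq[j-1],\quad p+1+|I|<q.$$
Since $p+1>i$, hypothesis \eqref{eq:hyp} gives $x_j\zeta_I=0$. By \eqref{eq:les} we can write $\zeta_I=\partial\eta_I$ with $\eta_I\in H^p_{I\cup\{j\}}\lv\ell$. The sets $I\cup\{j\}$ are allowed, because $p+|I\cup\{j\}|<q$.

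Subtract the images of the $\eta_I$ from $\eta$. The difference lies in the kernel of $\partial$, so it comes from $H^p_{[j-1]}\lv\ell$. The induction hypothesis applies to this space as well, and the lemma follows.
\end{proof}

\begin{proof}[Proof of {\rm(2.2)}]
Suppose that $\xi\in H^i_\emptyset\lv{\ell+1}$ has image zero in $H^i_{[j]}$, where $j\ge1$. By \eqref{eq:les}, its image in $H^i_{[j-1]}$ equals $x_j\eta$ for some $\eta$ of level $\ell$. By (2.3), $\eta$ is a sum of images of elements $\eta_I\in H^i_I\lv\ell$ with $i+|I|<q$. Those with $I\ne\emptyset$ are killed by $x_j$, by \eqref{eq:hyp}. Hence $\xi-x_j\eta_\emptyset$ has image zero in $H^i_{[j-1]}$.

Now $H^i_{[n]}=0$, since $i\ge1$ and $\dim M_{[n]}=0$. We may therefore start with any $\xi$ and perform this step for $j=n,n-1,\dots,1$. This expresses $\xi$ as an element of $\sum_jx_jH^i_\emptyset\lv\ell$.

Applying the equality $k$ times gives $H^i_\emptyset\lv{\ell+k}\subseteq\m^kH^i_\m(M)$ for all $\ell>\reg_q(M)$, which is the last assertion.
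\end{proof}

\begin{remark}
For $q=i+1$, hypothesis \eqref{eq:hyp} is empty. That case is known from \cite{NS2}; see also \cite[(2.5.2)]{MV}.
\end{remark}

We also need two familiar consequences of \eqref{eq:les}.

\begin{lemma}
Let $i,k\ge1$ and $j\in[n]\setminus I$.
\begin{enumerate}
\item[\rm 1)] $\reg_{i+1}(M_I)\le\reg_i(M_{I\cup\{j\}})$.
\item[\rm 2)] If $x_j^kH^i_I=0$, then $\reg_i(M_I)\le\reg_i(M_{I\cup\{j\}})+k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $p\ge i$. A nonzero element of highest level in $H^{p+1}_I$ is killed by $x_j$. So it lifts to a nonzero element of the same level in $H^p_{I\cup\{j\}}$.

2) In view of 1), only $H^i_I$ has to be bounded. For $\ell>\reg_i(M_{I\cup\{j\}})$ we have $H^i_I\lv\ell=x_jH^i_I\lv{\ell-1}$. For such $\ell$ it follows that $H^i_I\lv{\ell+k-1}=x_j^kH^i_I\lv{\ell-1}=0$.
\end{proof}

Combining (2.2) and (2.4) yields the estimates (2.8) and (2.10) of \cite{MV} in the range $1\le i\le n-r$.

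\begin{corollary}
Suppose that $M$ satisfies $B(k,r)$. Let $1\le i\le n-r$ and $b=\reg_{n-r}(M_{[r]})$.
\begin{enumerate}
\item[\rm 1)] $\reg_i(M)\le b+(n-i)k-r$.
\item[\rm 2)] If $k=1$, then $\reg_i(M)\le b+\lceil (n-i)/r\rceil-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The ideal $\m^k$ kills $H^{n-r}_{[j]}$ for $0\le j<r$. Thus $r$ applications of (2.4.2) give
\begin{equation}\label{eq:start}
\reg_{n-r}(M)\le b+r(k-1).
\end{equation}

1) For consecutive indices hypothesis \eqref{eq:hyp} is empty, so (2.2) gives
$$\reg_p(M)\le\reg_{p+1}(M)+k\qquad(1\le p<n).$$
Going from $n-r$ down to $i$ adds $(n-r-i)k$ to the bound \eqref{eq:start}.

2) Condition $B(1,r)$ implies \eqref{eq:hyp} whenever the two indices in (2.2) differ by at most $r$. Applying (2.2) to each of $H^p_\m(M),\dots,H^{q-1}_\m(M)$, we get
$$\reg_p(M)\le\reg_q(M)+1\qquad(1\le p<q\le n,\ q-p\le r).$$
We can go from $n-r$ down to $i$ in $\lceil(n-i)/r\rceil-1$ such steps. Each adds $1$ to the bound \eqref{eq:start}, which is now $b$.
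\end{proof}

\begin{remark}
Starting the two descents at $n$ gives $\reg_i(M)\le\reg_n(M)+(n-i)k$ and, for $k=1$, $\reg_i(M)\le\reg_n(M)+\lceil(n-i)/r\rceil$, for all $1\le i\le n$. These are (2.11) and (2.12) of \cite{MV}; the first is due to \cite{NS2}.
\end{remark}

\section{Bounds on the regularity of varieties}

We return to an integral nondegenerate variety $X\subsetneq\PP^N_K$, with $d$, $R$, $c$ and $s$ as in the introduction. Suppose that $X$ is $(k,r)$-Buchsbaum, where $k\ge1$ and $1\le r\le d$. Put $n=d+1$, and choose general linear forms $x_1,\dots,x_n$ one after another. They form a system of parameters for $R$.

For $|I|<r$, let $V$ be the linear space defined by the $x_j$ with $j\in I$. Then $X\cap V=\operatorname{Proj}R_I$ has dimension $d-|I|$, and
$$H^p_\m(R_I)\cong\bigoplus_\ell H^p(\mathcal I_{X\cap V}(\ell)),\qquad 1\le p\le d-|I|.$$
These modules are therefore killed by $\m^k$. Being Artinian, they have finite length. Also $H^0_\m(R)=0$. So $R$ is generalized Cohen-Macaulay and satisfies $B(k,r)$, and Section 2 applies with $M=R$. Since $\depth(R)=n-s\ge1$, we have
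$$\reg(X)=\reg_{n-s}(R)+1.$$

We recall Castelnuovo's bound for points.

\begin{quote}
\emph{Let $\Gamma$ be a general hyperplane section of an integral nondegenerate curve of degree $\delta$ in $\PP_K^{e+1}$, $e\ge1$. Then the forms of degree $\ell$ map onto $H^0(\mathcal O_\Gamma(\ell))$ for all $\ell\ge\lceil(\delta-1)/e\rceil$.}
\end{quote}

In characteristic zero the points are in linear general position. Any $\delta-1$ of them can then be covered, $e$ at a time, by hyperplanes missing the last one, and this proves the bound. For arbitrary characteristic see Ballico \cite{B}; the statement is also recorded in \cite[\S\S1, 2]{BM}. It has the following standard consequence.

\begin{lemma}
For $0\le j\le d$ we have $\reg_{n-j}(R_{[j]})\le c$.
\end{lemma}

\begin{proof}
By Bertini's theorem, $x_1,\dots,x_{d-1}$ cut $X$ in an integral curve of degree $\deg(X)$ spanning a linear space of dimension $\codim(X)+1$. The scheme $\Gamma=\operatorname{Proj}R_{[d]}$ is a general hyperplane section of this curve. The space $[H^1_\m(R_{[d]})]_\ell$ is the cokernel of $[R_{[d]}]_\ell\to H^0(\mathcal O_\Gamma(\ell))$, so it vanishes for $\ell\ge c$. Thus $\reg_1(R_{[d]})\le c$. The other cases follow from (2.4.1) by descending induction on $j$.
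\end{proof}

We can now prove the two theorems of Miyazaki and Vogel.

\begin{theorem}
Let $X\subsetneq\PP^N_K$ be an integral nondegenerate $(k,r)$-Buchsbaum variety of dimension $d$, where $k\ge1$ and $1\le r\le d$. With $s=d+1-\depth(R)$,
$$\reg(X)\le\left\lceil\frac{\deg(X)-1}{\codim(X)}\right\rceil+sk-\min\{r,s\}+1.$$
\end{theorem}

\begin{proof}
If $s=0$, use (3.1) with $j=0$. Otherwise put $\rho=\min\{r,s\}$. Then $R$ satisfies $B(k,\rho)$ and $1\le n-s\le n-\rho$. By (2.5.1) and (3.1), $\reg_{n-s}(R)\le c+sk-\rho$.
\end{proof}

\begin{theorem}
If $k=1$ in {\rm(3.2)}, then
$$\reg(X)\le\left\lceil\frac{\deg(X)-1}{\codim(X)}\right\rceil+\max\left\{1,\left\lceil\frac sr\right\rceil\right\}.$$
\end{theorem}

\begin{proof}
The case $s=0$ is contained in (3.2). For $s\ge1$, take $\rho$ as above. By (2.5.2) and (3.1), $\reg_{n-s}(R)\le c+\lceil s/\rho\rceil-1$, and $\lceil s/\rho\rceil=\lceil s/r\rceil$.
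\end{proof}

\begin{remark}
Both bounds are nondecreasing in $s$, and $s\le d$. Putting $s=d$ gives \eqref{eq:C}. Note also that the Buchsbaum hypothesis was used only for $X$ and its general linear sections of codimension less than $r$.
\end{remark}

\section{Examples and a problem}

We show here that the minimum in (3.2) and the maximum in (3.3) cannot be omitted. The discrepancy with \cite[(3.2)]{MV} arises in the proof of \cite[(2.8)]{MV}. There the sum $\sum_{\alpha=i}^{n-r-1}k$ (in our notation) is evaluated as $(n-r-i)k$ even when $i>n-r$.

\begin{example}
A smooth quadric hypersurface of dimension $d\ge1$ is $(k,r)$-Buchsbaum for all $k$ and $r$. It has $s=0$, $c=1$ and $\reg(X)=2$, so equality holds in (3.2) and (3.3). The uncorrected bounds would be $2-r$ and $1$.
\end{example}

Excluding arithmetically Cohen-Macaulay varieties does not remove the need for the minimum. As in \cite[\S4]{MV}, we use a divisor on a Segre variety.

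\begin{example}
Let $d\ge2$, and let $X$ be a smooth irreducible divisor of type $(1,d+2)$ on $Y=\PP^1\times\PP^d\subset\PP^{2d+1}$. Then $\deg(X)=(d+1)^2$ and $\codim(X)=d+1$, so $c=d+1$. Since $Y$ is arithmetically Cohen-Macaulay,
$$[H^p_\m(R)]_\ell\cong H^p(\mathcal O_Y(\ell-1,\ell-d-2)),\qquad 1\le p\le d.$$
By the K\"unneth formula, this is nonzero exactly when $p=d$ and $\ell=1$. Thus $s=1$. A ring with only one nonzero local cohomology module below its dimension is Buchsbaum if $\m$ kills that module \cite[Chapter I, \S2]{SV}. Hence $X$ is $(k,d)$-Buchsbaum for every $k\ge1$.

The space $H^0(\mathcal O_Y(\ell-1,\ell-d-2))$ is first nonzero at $\ell=d+2$. So the ideals of $X$ and $Y$ agree below degree $d+2$ and differ in that degree. It follows that $X$ is nondegenerate and $\reg(X)\ge d+2=c+1$. Equality therefore holds in (3.2) and (3.3) for $k=1$. On the other hand, the uncorrected bound $c+sk-r+1$ with $r=d$ equals $k+2$, and it fails whenever $d>k$.
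\end{example}

The shape of the two theorems suggests a common refinement, which the argument above does not decide.

\begin{problem}
In the setting of (3.2), with $s\ge1$, is it true that
$$\reg(X)\le c+s(k-1)+\lceil s/r\rceil\,?$$
By (3.2) and (3.3), the answer is yes if $r=1$, if $r\ge s$, or if $k=1$.
\end{problem}

\end{document}
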